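\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Coex}[Thm]{Counterexample}
\numberwithin{equation}{section}

\def\btau{\boldsymbol{\tau}}
\def\nnu{\boldsymbol{\nu}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\Do{\mathcal{I}}
\def\pa{\partial}
\def\R{\mathbb{R}}
\def\Si{\Sigma}
\def\St{\Sigma_t}
\def\Sp{\mathbb{S}^1}
\def\vare{\varepsilon}
\def\vp{\varphi}

\begin{document}

\title[Non-collapsing and ancient solutions of forced curve flows]{Universal non-collapsing and ancient solutions of curve flows with a global forcing term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study properly embedded plane curves that move by curve shortening flow with an arbitrary global forcing term $h(t)\geq0$.
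We prove a one-sided distance comparison principle whose constants do not depend on the initial curve.
It shows that, at time $t$, every point of the curve is touched from the inside by a disc whose radius is given explicitly by $\int_0^th$ and, for bounded domains, the current length.
As a consequence, every embedded ancient solution is convex if $h$ is not integrable at $-\infty$.
No bound on curvature, total curvature or entropy is assumed.
The condition is sharp: for every integrable $h$ we construct a non-convex embedded ancient solution.
Finally, for every $h\geq0$, an embedded solution that bounds a compact domain becomes round, unless it ends in finite time with curvature bounded from above.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Do\in\{\Sp,\R\}$ and let $J$ be a time interval.
The subject of this paper is a smooth family $X:\Do\times J\to\R^2$ of properly embedded curves $\St:=X(\Do,t)$ with
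\begin{align}\label{eq:flow}
\frac{\pa X}{\pa t}=\big(h(t)-\kappa\big)\nnu\,.
\end{align}
Here $\nnu$ is a unit normal.
We write $\Omega_t$ for the component of $\R^2\setminus\St$ out of which $\nnu$ points, and the curvature $\kappa$ is positive where $\Omega_t$ is convex.
The global term $h$ may be prescribed or may depend on the solution.
We only ask that it is smooth and that
\begin{align}\label{eq:h}
h\geq0\,.
\end{align}
Either side of the curve can serve as $\Omega_t$, so every forcing term of one sign is covered.
Examples are curve shortening flow (CSF), where $h\equiv0$, and the flow with constant driving force.
For closed curves of length $L_t$, further examples are the area preserving flow (APCSF), where $h=2\pi/L_t$, and the length preserving flow (LPCF), where $h=\frac1{2\pi}\int\kappa^2\,ds$.
For $J=[0,T)$ we set
\begin{align}\label{eq:Hk}
H(t):=\int_0^th\,dt'
\qquad\text{ and }\qquad
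k(t):=\begin{cases}2\pi/L_t&\text{ if $\Omega_t$ is bounded,}\\0&\text{ otherwise.}\end{cases}
\end{align}

Gage~\cite{Gage} proved that the APCSF takes convex curves to circles.
Non-convex curves can lose embeddedness~\cite{MS}.
Dittberner~\cite{Dittberner} showed, for a large class of global terms, that this does not happen if every arc of the initial curve has total curvature at least $-\pi$.
For such curves she obtained a distance comparison principle and convergence of the APCSF to a circle.
Gao, Zhang and Zhang~\cite{GZZ} treated star-shaped curves, and Miura~\cite{Miura} proved that all immortal solutions of the APCSF converge to possibly multiply covered circles.
Less is known about ancient solutions, that is, about the case $J=(-\infty,T)$.
Ninomiya and Taniguchi~\cite{NT} classified the translating solutions for constant $h$.
Ye and Wang~\cite{YW} recently constructed a non-circular convex eternal solution of the APCSF and proved rigidity results within the convex class. \\

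For CSF, the theorem of Gage--Hamilton and Grayson~\cite{GH,Grayson} was reproved by Huisken~\cite{Huisken} through a comparison of extrinsic and intrinsic distances.
Andrews and Bryan~\cite{AB} refined this comparison so that it bounds the curvature.
The non-collapsing estimates of Sheng--Wang~\cite{SW} and Andrews~\cite{Andrews} bound the size of touching balls for mean convex flows.
All these estimates preserve information about the initial data, and the delayed regularity estimates of Sobnack and Topping~\cite{ST} start after a time that depends on an initial area.
Some dependence of this kind is unavoidable, because a long and thin finger keeps a large curvature for a long time.
Such fingers also produce many embedded ancient solutions.
The convex ones were classified in~\cite{DHS,BLT}, and those of finite entropy by Choi, Seo, Su and Zhao~\cite{CSSZ}.
The latter include the non-convex trombones of Angenent and You~\cite{AY}, and there are further, spiralling examples~\cite{Halldorsson,ZOKA}. \\

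We show that a forcing term removes the dependence on the initial curve.
If the curvature term in~\eqref{eq:flow} were absent, $\Omega_t$ would be the $H(t)$-neighbourhood of $\Omega_0$ and hence a union of discs of radius $H(t)$.
Our main estimate says that a definite part of this effect survives the curvature term.
\emph{For every embedded solution and every time with $H(t)>0$, each point of $\St$ is touched by a disc in $\Omega_t$ of radius $r(t)$, where}
\begin{align}\label{eq:main}
\frac1{r(t)^2}=k(t)^2+\frac{\pi^2}{2H(t)^2}\,.
\end{align}
For instance, if $h\equiv1$, every noncompact embedded solution satisfies $\kappa\leq\pi/(\sqrt2\,t)$.
The closest analogue we know is elliptic: Meeks and Tinaglia~\cite{MT} proved that embedded discs of non-zero constant mean curvature in $\R^3$ satisfy curvature estimates that fail for minimal discs.

The estimate yields a Liouville theorem with an exact threshold.
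\emph{All embedded ancient solutions of~\eqref{eq:flow} with a given global term $h\geq0$ are convex if and only if}
\begin{align}\label{eq:nonint}
\int_{-\infty}^{t}h\,dt'=\infty\qquad\text{ for }t<T\,.
\end{align}
Apart from properness, nothing is assumed about the solution at spatial infinity or as $t\to-\infty$. \\

The paper is organised in the following way.
Section~\ref{sec:evo} collects evolution equations and elementary inequalities.
In Section~\ref{sec:chords}, we set up a maximum principle for those chords of $\St$ that lie in $\overline{\Omega}_t$. \\

In Sections~\ref{sec:unbounded} and~\ref{sec:bounded}, we prove the distance comparison principle for these chords (Theorems~\ref{thm:unbounded} and~\ref{thm:bounded}).
The two-point method is Huisken's.
The arctangent comparison function, and the computation for closed curves with $h\equiv0$, are due to Andrews and Bryan.
The fact that the forcing contributes a term of good sign at such chords appears in~\cite[Section~4]{Dittberner}.
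We show that this term lets the scale of the comparison function grow at the rate $2h/\pi$, even from the scale zero, at which the comparison says nothing.
For unbounded domains we also have to localise the argument, since we have no control of the curve near infinity. \\

In Section~\ref{sec:noncollapsing}, we derive~\eqref{eq:main} (Theorem~\ref{thm:main}).
In Section~\ref{sec:ancient}, we prove that~\eqref{eq:nonint} forces convexity (Theorem~\ref{thm:ancient}) and give a counterexample for every $h$ that violates~\eqref{eq:nonint}.
In Section~\ref{sec:longtime}, we return to closed curves and show, for every $h\geq0$, that embedded solutions with bounded $\Omega_t$ become round if they are immortal or shrink to a point (Theorem~\ref{thm:round}).

\section{Evolution equations and comparison functions}\label{sec:evo}

We denote by $s$ the arc length and by $\btau=\pa_sX=(\cos\vartheta,\sin\vartheta)$ the unit tangent.
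The curves are oriented so that $\nnu=(\sin\vartheta,-\cos\vartheta)$.
Then $\Omega_t$ lies to the left of $\St$, $\pa_s\btau=-\kappa\nnu$ and $\pa_s\vartheta=\kappa$.

By an \emph{embedded solution} we mean a smooth map $X:\Do\times J\to\R^2$ with $\langle\pa_tX,\nnu\rangle=h-\kappa$, where $h$ satisfies~\eqref{eq:h}, such that each $X(\,\cdot\,,t)$ is an embedding and $X$ is proper on $\Do\times J'$ for each compact $J'\subset J$.
Near a compact arc and for a short time, a tangential velocity can be removed by a reparametrisation.
We therefore use~\eqref{eq:flow} in all computations.
By properness, $\{(x,t):x\in\Omega_t\}$ is open and $\{(x,t):x\in\overline\Omega_t\}$ is closed in $\R^2\times J$.

\begin{Lemma}[see Gage~\cite{Gage} and Dittberner~{\cite[Sections~2 and~3]{Dittberner}}]\label{lem:evo}
A solution of~\eqref{eq:flow} satisfies
$$\pa_t\,ds=\kappa(h-\kappa)\,ds\,,\qquad
(\pa_t-\pa_s^2)\vartheta=0\,,\qquad
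(\pa_t-\pa_s^2)\kappa=\kappa^2(\kappa-h)\,.$$
\end{Lemma}

Since $(\pa_t-\pa_s^2)X=h\nnu$, every smooth function $f$ on $\R^2\times J$ satisfies
\begin{align}\label{eq:ambient}
(\pa_t-\pa_s^2)f(X,t)=\pa_tf+h\langle Df,\nnu\rangle-D^2f(\btau,\btau)\,.
\end{align}
For $c\in[0,1]$ and $y\geq0$, we define
$$G(c):=\sqrt{1-c^2}-c\arccos c
\qquad\text{ and }\qquad
N(y):=\arctan y-\frac y{1+y^2}\,.$$
We have $G'=-\arccos$ and $G(1)=0$, so $G$ is convex, decreasing and positive on $[0,1)$.
The function $G$ will measure what the forcing gains, and $N$ what the growth of the comparison function costs.

\begin{Lemma}\label{lem:G}
Let $y\geq0$, $P=1/(1+y^2)$ and $c\in[0,1]$. Then
\begin{enumerate}[(i)]
\item $G(P)\geq\frac2\pi N(y)$ and $y(1-P)\geq\frac32N(y)$,
\item $G(Pc)-PG(c)\geq\max\big\{G(P),(1-P)\sqrt{1-c^2}\big\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The derivatives of $G(P)$ and $N$ with respect to $y$ are $2yP^2\arccos P$ and $2y^2P^2$.
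With $\beta=\arccos P$, the square of their ratio is $\beta^2/(\sec\beta-1)$.
This decreases in $\beta$, and hence in $y$, because the Taylor coefficients of $\sec$ are nonnegative.
So $G(P)$ is a concave function of $N\in[0,\pi/2)$.
It vanishes at $N=0$ and tends to $1$ as $N\to\pi/2$, which gives the first inequality.
Both sides of the second one vanish at $y=0$, and their derivatives are $(3y^2+y^4)P^2$ and $3y^2P^2$.

(ii) The derivative of the left side with respect to $c$ is $P(\arccos c-\arccos(Pc))\leq0$, and its value at $c=1$ is $G(P)$.
Moreover, $G(Pc)\geq G(c)+(1-P)\,c\arccos c$ by convexity, which gives the other bound.
\end{proof}

For $a\in[0,1/2]$, $\rho>0$ and $l\geq0$, we define the increasing, strictly concave functions
$$\vp_{a,\rho}(l):=2\rho\left(\arctan\!\left(a+\frac l{2\rho}\right)-\arctan a\right)\,.$$
We abbreviate $\vp_\rho:=\vp_{0,\rho}$ and set $\vp_0:=0$.
The function $\vp_\rho$ is the one used in~\cite{AB}.
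The shift $a$ creates room for the error terms of a cut-off function.

\begin{Lemma}\label{lem:phi}
Let $\vp=\vp_{a,\rho}$, $l>0$, $z=a+l/(2\rho)$ and $P=\vp'(l)=1/(1+z^2)$. Then
\begin{enumerate}[(i)]
\item $\vp(l)\leq\pi\rho$ and $P\leq\sqrt{P/(1+a^2)}\leq\vp(l)/l\leq1/(1+a^2)$,
\item $\vp''(l)\geq-2P(1-P)/l$,
\item $0\leq\pa_\rho\vp(l)\leq2N(z)\leq\pi$,
\item $\vp(l_1+l_2)<\vp(l_1)+\vp(l_2)-\frac a{5\rho}\vp(l_1)\vp(l_2)$ for all $l_1,l_2>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The upper bounds are clear.
With $\beta=\arctan z$ and $\beta_0=\arctan a$, we have $\vp=2\rho(\beta-\beta_0)$ and $l=2\rho\sin(\beta-\beta_0)/(\cos\beta\cos\beta_0)$.
Hence $\vp/l\geq\cos\beta\cos\beta_0\geq\cos^2\beta=P$.

(ii) This follows from $\vp''=-zP^2/\rho$, $1/\rho\leq2z/l$ and $z^2P=1-P$.

(iii) We have $\pa_\rho\vp=(\vp-lP)/\rho=2N(z)-2(\arctan a-aP)$, and $aP\leq a/(1+a^2)\leq\arctan a$.

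(iv) For $a=0$, this follows from strict concavity.
For $a>0$, let $\mu=a/(5\rho)$, so that $\mu\vp<1/2$.
The second derivative of $\chi:=-\log(1-\mu\vp)$ has the sign of
$$(1-\mu\vp)\vp''+\mu\vp'^2=P^2\Big(\mu-\frac z\rho(1-\mu\vp)\Big)<0\,.$$
Since $\chi(0)=0$, we obtain $\chi(l_1+l_2)<\chi(l_1)+\chi(l_2)$, which is the claim.
\end{proof}

\section{Inner chords and their angles}\label{sec:chords}

Let $X$ be an embedded solution and $d(p,q,t):=|X(q,t)-X(p,t)|$.
We call a pair $(p,q)$ with $p\neq q$ an \emph{inner chord} at time $t$ if the segment from $X(p,t)$ to $X(q,t)$ lies in $\overline\Omega_t$.
It is \emph{clean} if the open segment lies in $\Omega_t$.
A clean chord is \emph{transversal} if the segment is not tangent to $\St$ at either end.
The set $\cC$ of all $(p,q,t)$ for which $(p,q)$ is an inner chord at time $t$ is closed in $\{p\neq q\}\subset\Do\times\Do\times J$.
The transversal chords form an open subset of $\Do\times\Do\times J$.

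We assign an intrinsic distance $l(p,q,t)$ to each inner chord.
\begin{enumerate}[(a)]
\item If $\Do=\R$, it is the length of the arc between $p$ and $q$.
\item If $\Do=\Sp$ and $\Omega_t$ is unbounded, it is the length of the shortest path in $\St$ that is homotopic to the segment in $\overline\Omega_t$ with fixed ends.
\item If $\Omega_t$ is bounded, it is the length of the shorter arc between $p$ and $q$.
\end{enumerate}
In case~(b), the homotopy class is determined by the change of argument around a point enclosed by $\St$.
So $l$ is continuous on $\cC$ in all three cases.
By properness and embeddedness,
\begin{align}\label{eq:diagonal}
\frac dl\to1\quad\text{ as }d\to0\,,\text{ uniformly for $(p,t)$ in compact sets.}
\end{align}
If an inner chord $(p,q)$ is not clean, its open segment contains a point $X(o,t)$.
Then $(p,o)$ and $(o,q)$ are inner chords, and
\begin{align}\label{eq:split}
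d(p,q)=d(p,o)+d(o,q)\,,\qquad l(p,q)\leq l(p,o)+l(o,q)\,.
\end{align}

A clean chord divides $\Omega_t$ into two components.
One of them is a bounded Jordan domain $U$ whose boundary consists of the segment and an arc $\gamma\subset\St$ of length $l$.
When we differentiate near such a chord, $l$ denotes the length of the corresponding nearby arc.
We number the two ends $1$ and $2$ and write $\pa_i$ for the arc length derivative at the end $i$ in the direction that lengthens $\gamma$.
Let
$$\cL:=\pa_t-(\pa_1+\pa_2)^2\,.$$

\begin{Lemma}[compare Huisken~\cite{Huisken} and Dittberner~{\cite[Section~4]{Dittberner}}]\label{lem:angles}
Let $\alpha_1,\alpha_2\in(0,\pi)$ be the interior angles of $U$ at the ends of a transversal chord.
Then $\theta:=\int_\gamma\kappa\,ds=\alpha_1+\alpha_2$, $\pa_il=1$, $\pa_id=\cos\alpha_i$, and
$$\cL l\leq h\theta-\frac{\theta^2}l\,,\qquad
\cL d=h(\sin\alpha_1+\sin\alpha_2)-\frac{(\sin\alpha_1-\sin\alpha_2)^2}d\,.$$
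\end{Lemma}

\begin{proof}
The Gauss--Bonnet formula for $U$ reads $\theta+(\pi-\alpha_1)+(\pi-\alpha_2)=2\pi$.
By Lemma~\ref{lem:evo}, $\cL l=h\theta-\int_\gamma\kappa^2\,ds$, and we apply the Cauchy--Schwarz inequality.
By symmetry we may assume that $\gamma$ runs from the end $X_1$ to the end $X_2$, and that $W:=X_2-X_1=(d,0)$.
Since $U$ lies to the left of $\gamma$, the tangents at the ends are $\btau_1=(\cos\alpha_1,-\sin\alpha_1)$ and $\btau_2=(\cos\alpha_2,\sin\alpha_2)$.
We have $\pa_iW=\btau_i$ and $\cL W=h(\nnu_2-\nnu_1)$.
The first component of $\nnu_2-\nnu_1$ is $\sin\alpha_1+\sin\alpha_2$, and the second component of $\btau_1+\btau_2$ is $\sin\alpha_2-\sin\alpha_1$.
The chain rule for $d=|W|$ gives the claim.
\end{proof}

\begin{Lemma}\label{lem:transversal}
Fix a time and a clean chord $(p,q)$.
Let $\Phi$ be a $C^1$-function near $(p,q)$ with $|\pa_1\Phi|,|\pa_2\Phi|<1$.
Suppose that $d\geq\Phi$ for all nearby inner chords, with equality at $(p,q)$.
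Then $(p,q)$ is transversal.
\end{Lemma}

\begin{proof}
Choose coordinates with $X(p)=(0,0)$ and $X(q)=(d,0)$, and suppose that the segment is tangent to the curve at one or both ends.
Move each tangential end by $\vare\nnu=(0,\pm\vare)$, which takes it out of $\overline\Omega_t$ for small $\vare>0$, and keep a transversal end fixed.
Intersect the new segment with $\Omega_t$.
The component that contains its midpoint is a clean chord $(p_\vare,q_\vare)$.
Compact parts of the original open segment lie in $\Omega_t$, so $(p_\vare,q_\vare)\to(p,q)$ as $\vare\to0$.

A transversal end is unchanged for small $\vare$, and we set $\sigma_i=0$ for it.
At a tangential end, the first coordinate has moved inwards by some $\sigma_i>0$.
The curve is a graph of height $O(\sigma_i^2)$ there.
Hence $\vare=O(\sigma_i^2)$, and the end has moved by the arc length $\sigma_i+o(\sigma_i)$.
With $\sigma=\sigma_1+\sigma_2>0$ and some $m<1$, we obtain
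$$d(p_\vare,q_\vare)=d-\sigma+o(\sigma)
\qquad\text{ and }\qquad
\Phi(p_\vare,q_\vare)\geq d-m\sigma+o(\sigma)\,.$$
This contradicts $d\geq\Phi$.
\end{proof}

New inner chords can appear during the flow.
The next lemma gives conditions under which they do not interfere with the maximum principle.

\begin{Lemma}\label{lem:touch}
Let $J=[0,t_1]$, let $\Phi:\cC\to[0,\infty)$ be continuous, and suppose that $S:=\{d\leq\Phi\}\subset\cC$ is not empty.
Assume the following.
\begin{enumerate}[(i)]
\item $S$ is compact and contains no point with $t=0$.
\item If $\mu\in(0,1]$ and $d\geq\mu\Phi$ for all inner chords at some time, then each inner chord with $d=\mu\Phi$ at that time is clean.
\item Near each clean chord in $S$, $\Phi$ extends to a smooth function of $(p,q,t)$ with $|\pa_1\Phi|,|\pa_2\Phi|<1$.
\end{enumerate}
Then there is a transversal chord at which $Z:=d-\Phi$ satisfies
$$Z=0\,,\qquad\pa_1Z=\pa_2Z=0\qquad\text{ and }\qquad\cL Z\leq0\,.$$
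\end{Lemma}

\begin{proof}
Let $t_0>0$ be the first time in $S$.
Let $(p,q)$ minimise $d/\Phi$ on $S\cap\{t=t_0\}$, with value $\mu\in(0,1]$.
Then $d\geq\mu\Phi$ for all inner chords at time $t_0$.
So $(p,q)$ is clean by~(ii), and it is transversal by~(iii) and Lemma~\ref{lem:transversal} applied to $\mu\Phi$.
Hence a full neighbourhood of $(p,q,t_0)$ lies in $\cC$.
Since $Z>0$ for $t<t_0$, we find $\mu=1$.
Thus $Z$ has a local minimum with value zero at $(p,q,t_0)$ among all points with $t\leq t_0$.
\end{proof}

\section{Distance comparison principle for unbounded domains}\label{sec:unbounded}

This section covers noncompact curves as well as closed curves that are pushed towards the region they enclose.
We use a cut-off function of the type introduced in~\cite{EH}.

\begin{Thm}\label{thm:unbounded}
Let $X:\Do\times[0,T)\to\R^2$ be an embedded solution with $\Omega_t$ unbounded.
Then every inner chord at a time $t$ with $H(t)>0$ satisfies
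$$d\geq\frac{4H(t)}\pi\arctan\!\left(\frac{\pi l}{4H(t)}\right)\,.$$
\end{Thm}

\begin{proof}
Fix $t_1\in(0,T)$ and $a\in(0,1/2]$, and set $\rho_1:=1+2H(t_1)/\pi$.
In this proof, $C$, $C_1$ and $c_0$ are positive constants that depend only on $a$ and $\rho_1$, and $\delta\in(0,1/4]$ is small depending only on $a$ and $\rho_1$.
Define
$$\zeta(x,t):=1-\delta^2|x|^2-\delta t-4\delta H(t)
\qquad\text{ and }\qquad
\eta:=\max\{\zeta,0\}^4\,.$$
Where $\eta>0$, we have $|x|\leq1/\delta$, $\zeta\leq1$ and
\begin{align}\label{eq:Deta}
|D\eta|\leq8\delta\zeta^3\leq8\delta\,.
\end{align}
For $\vare\in(0,1]$ and $t\in[0,t_1]$, let
$$\rho(t):=\vare+\frac2\pi H(t)\,,\qquad
\vp:=\vp_{a,\rho(t)}\,,\qquad
\Phi(p,q,t):=\eta(X(p,t),t)\,\vp(l)\,.$$
We claim that $d>\Phi$ for all inner chords with $t\leq t_1$, provided $\vare$ is small depending on $X$, $t_1$, $a$ and $\delta$.
The theorem follows from this by letting $\vare\to0$, $\delta\to0$ and $a\to0$, in this order.
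Suppose that $S=\{d\leq\Phi\}$ is not empty. \\

\emph{Step 1. The assumptions of Lemma~\ref{lem:touch}.}
On $S$, we have $|X(p,t)|\leq1/\delta$ and $d\leq\pi\rho_1$, so $p$ and $q$ lie in a compact set.
We also have $d\leq l/(1+a^2)$.
By~\eqref{eq:diagonal}, $d\geq d_0$ on $S$ for some $d_0>0$ that is independent of $\vare$.
So $S$ is compact, and it contains no point with $t=0$ if $\pi\vare<d_0$.
This is~(i).

For~(ii), suppose that $d\geq\mu\Phi$ at some time, with equality at a chord $(p,q)$ that is not clean.
Take $o$ as in~\eqref{eq:split}.
Write $d_1=d(p,o)$, $\vp_1=\vp(l(p,o))$, $\vp_2=\vp(l(o,q))$, and $\eta_p,\eta_o$ for the values of $\eta$ at $X(p)$ and $X(o)$.
By~\eqref{eq:Deta}, $\eta_o\geq\eta_p-8\delta d_1$.
If $8\delta\leq a/(5\rho_1)$, then $8\delta\vp_2<1$, and Lemma~\ref{lem:phi}(iv) yields
\begin{align*}
d(p,q)&\geq d_1+\mu\eta_o\vp_2
\geq d_1(1-8\delta\vp_2)+\mu\eta_p\vp_2\\
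&\geq\mu\eta_p(\vp_1+\vp_2-8\delta\vp_1\vp_2)
>\mu\Phi(p,q)\,,
\end{align*}
a contradiction.
Finally, (iii) holds because $\eta>0$ on $S$ and $|\pa_i\Phi|\leq1/(1+a^2)+8\pi\delta\rho_1<1$. \\

\emph{Step 2. The inequality at the touching chord.}
We compute at the chord given by Lemma~\ref{lem:touch} and let $p$ be the end $1$.
Set
$$P:=\vp'(l)\,,\quad c:=\eta P\,,\quad\eta':=\pa_1\big(\eta(X,t)\big)\,,\quad b:=\vp\eta'\,,\quad
B:=\frac{\vp\eta'^2}\eta=\frac{b^2}d\,.$$
The conditions $\pa_iZ=0$ read
$$\cos\alpha_1=c+b\qquad\text{ and }\qquad\cos\alpha_2=c\,.$$
Here $0<c\leq1/(1+a^2)$ and $|b|\leq8\delta\zeta^3\vp\leq C\delta$.
Therefore
\begin{align}\label{eq:alphadiff}
|\alpha_1-\alpha_2|\leq C|b|\leq C\delta\leq1\,.
\end{align}
We have $D^2\eta(\btau,\btau)=\frac34\eta'^2/\eta-8\delta^2\zeta^3$ and $-\pa_t\eta=4\delta\zeta^3(1+4h)$.
So~\eqref{eq:ambient} and~\eqref{eq:Deta} give
$$-\vp\,\cL\eta\geq2\delta\zeta^3\vp+h|b|+\frac34B\,.$$
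Moreover,
$$\cL\Phi=\vp\,\cL\eta-4P\eta'+\eta\Big(P\,\cL l-4\vp''+\frac{2h}\pi\pa_\rho\vp\Big)\,.$$
With Lemmata~\ref{lem:phi}(ii) and~\ref{lem:angles}, we arrive at
\begin{align}\label{eq:E1E2}
0\geq\cL Z\geq hE_1+E_2\,,
\end{align}
where
\begin{align*}
E_1&:=(\sin\alpha_1-c\alpha_1)+(\sin\alpha_2-c\alpha_2)+|b|-\frac2\pi\eta\,\pa_\rho\vp\,,\\
E_2&:=\frac{\eta P}l\big(\theta^2-8(1-P)\big)-4P|\eta'|+\frac34B
-\frac{(\sin\alpha_1-\sin\alpha_2)^2}d+2\delta\zeta^3\vp\,.
\end{align*}

\emph{Step 3. The forcing terms.}
We have $\sin\alpha_2-c\alpha_2=G(c)\geq G(P)$ and, by~\eqref{eq:alphadiff},
$$\sin\alpha_1-c\alpha_1=G(c)+\int_{\alpha_2}^{\alpha_1}(\cos\alpha-c)\,d\alpha\geq G(P)-|b|\,.$$
Lemmata~\ref{lem:G}(i) and~\ref{lem:phi}(iii) give $\frac2\pi\eta\,\pa_\rho\vp\leq2G(P)$.
Hence $E_1\geq0$. \\

\emph{Step 4. The curvature terms.}
The function $\alpha^2-2(1-\cos\alpha)$ is positive and increasing for $\alpha>0$.
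Furthermore, $\alpha_2\geq\arccos(1/(1+a^2))$ and $1-P\leq1-\cos\alpha_2$.
By~\eqref{eq:alphadiff}, it follows that $\theta^2-8(1-P)\geq c_0$.
Since $lP\leq\vp$, the first term of $E_2$ is at least $c_0\eta P^2/\vp$.
On the other hand,
$$4P|\eta'|\leq\frac{c_0\eta P^2}\vp+\frac4{c_0}B\,,\qquad
\frac{(\sin\alpha_1-\sin\alpha_2)^2}d\leq CB\,,\qquad
B\leq64\delta^2\zeta^2\vp\,.$$
Thus $E_2\geq2\delta\zeta^2\vp\,(\zeta-C_1\delta)$, which is positive if $\zeta>C_1\delta$.

Now let $\zeta\leq C_1\delta$.
Then $|\cos\alpha_i|\leq C\delta$ for $i=1,2$, so both angles are close to $\pi/2$.
For small $\delta$, this implies $\theta^2\geq19/2$ and, by~\eqref{eq:alphadiff},
$$\frac{(\sin\alpha_1-\sin\alpha_2)^2}d\leq C\delta^2B\leq\frac B{12}\,.$$
The inequality of arithmetic and geometric means yields
\begin{align*}
E_2&>\frac{\eta P}l\Big(\frac32+8P\Big)+\frac23B-4P|\eta'|\\
&\geq2|\eta'|\left(P\,\frac\vp l\Big(1+\frac{16}3P\Big)\right)^{1/2}-4P|\eta'|\,.
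\end{align*}
By Lemma~\ref{lem:phi}(i), $\vp/l\geq2\sqrt{P/5}$, and $1+\frac{16}3P\geq8\sqrt{P/3}$.
The expression under the root is therefore at least $16P^2/\sqrt{15}>4P^2$.
So $E_2>0$ in this case too, which contradicts~\eqref{eq:E1E2}.
\end{proof}

\section{Distance comparison principle for bounded domains}\label{sec:bounded}

If $\Omega_t$ is bounded, we follow~\cite{Huisken} and replace $l$ by
$$\psi:=\frac2k\sin\!\left(\frac{kl}2\right)\,,$$
the length of the corresponding chord of a circle of length $L_t$.
In particular, $\psi\leq l$ and $\psi$ satisfies the triangle inequality.
If $\Omega_t$ is unbounded, we set $\psi:=l$.
In contrast to~\cite[Section~5]{Dittberner}, the next theorem needs no upper bound on $h$.

\begin{Thm}\label{thm:bounded}
Let $X:\Sp\!\times[0,T)\to\R^2$ be an embedded solution with $\Omega_t$ bounded.
Let $\rho:[0,T)\to[0,\infty)$ be a $C^1$-function with
\begin{align}\label{eq:rho}
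\frac{d\rho}{dt}\leq h\max\left\{\frac2\pi,\frac32k\rho\right\}\,.
\end{align}
If $d\geq\vp_{\rho(t)}(\psi)$ holds for all inner chords at $t=0$, then it holds for all inner chords at every $t\in[0,T)$.
In particular, it always holds with $\rho=2H/\pi$.
\end{Thm}

\begin{proof}
Fix $t_1\in(0,T)$ and $\lambda\in(0,1)$, and let $\Phi:=\lambda\vp_{\rho+\vare}(\psi)$.
It suffices to show that $S=\{d\leq\Phi\}\cap\{t\leq t_1\}$ is empty for small $\vare>0$.
Suppose that it is not.

Since $\Phi\leq\lambda l$, \eqref{eq:diagonal} gives $d\geq d_0>0$ on $S$ with $d_0$ independent of $\vare$.
So $S$ is compact.
At $t=0$, Lemma~\ref{lem:phi}(iii) gives $\Phi\leq\lambda d+\pi\vare$.
Hence assumption~(i) of Lemma~\ref{lem:touch} holds if $\pi\vare<(1-\lambda)d_0$.
Assumption~(ii) follows from~\eqref{eq:split}, the triangle inequality for $\psi$ and Lemma~\ref{lem:phi}(iv).
Assumption~(iii) holds because $\psi$ is smooth off the diagonal and $|\pa_i\Phi|\leq\lambda$.

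We compute at the chord given by Lemma~\ref{lem:touch}.
The function $\rho+\vare$ also satisfies~\eqref{eq:rho}, and we call it $\rho$ from now on.
Set
$$x:=\frac{kl}2\in\Big(0,\frac\pi2\Big]\,,\quad c:=\cos x\,,\quad y:=\frac\psi{2\rho}=\frac{\sin x}{k\rho}\,,\quad P:=\vp_\rho'(\psi)=\frac1{1+y^2}\,.$$
The conditions $\pa_iZ=0$ give $\alpha_1=\alpha_2=\alpha$ with $\cos\alpha=\lambda Pc$.
By Lemma~\ref{lem:angles},
$$\cL d=2h\sin\alpha\qquad\text{ and }\qquad\cL l\leq2h\alpha-\frac{2k\alpha^2}x\,.$$
Since $d=\Phi<\psi$, the curve is not a circle.
So the Cauchy--Schwarz inequality is strict in
\begin{align}\label{eq:dtL}
\frac{dL}{dt}=2\pi h-\int_{\St}\kappa^2\,ds\leq2\pi(h-k)\,.
\end{align}
The derivative of $\psi$ with respect to $L$ is $(\sin x-xc)/\pi=G(c)/\pi>0$.
Therefore
\begin{align*}
\cL\psi&=c\,\cL l+2k\sin x+\frac{G(c)}\pi\frac{dL}{dt}
<2h\big(c\alpha+G(c)\big)-2kc\,\frac{\alpha^2-x^2}x\,.
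\end{align*}
We have $\vp_\rho''(\psi)=-kP(1-P)/\sin x$, $\pa_\rho\vp_\rho(\psi)=2N(y)$ and
$$\cL\Phi=\lambda\Big(P\,\cL\psi-4c^2\vp_\rho''(\psi)+2N(y)\frac{d\rho}{dt}\Big)\,.$$
Altogether,
\begin{align}\label{eq:LZclosed}
\cL Z&>2h\big(G(\lambda Pc)-\lambda PG(c)\big)-2\lambda N(y)\frac{d\rho}{dt}\notag\\
&\quad+2\lambda kPc\left(\frac{\alpha^2-x^2}x-\frac{2(1-P)c}{\sin x}\right)\,.
\end{align}
By Lemma~\ref{lem:G} and $\sin x=k\rho y$,
$$G(\lambda Pc)-\lambda PG(c)\geq G(Pc)-PG(c)\geq N(y)\max\left\{\frac2\pi,\frac32k\rho\right\}\,.$$
So the first line on the right of~\eqref{eq:LZclosed} is nonnegative by~\eqref{eq:rho}.
As in~\cite{AB}, we use that $\arccos^2$ is convex on $[0,1]$, its derivative at $\cos x$ being $-2x/\sin x$.
This gives
$$\alpha^2\geq\arccos^2(Pc)\geq x^2+\frac{2x}{\sin x}(1-P)c\,,$$
so the second line is nonnegative as well.
Thus $\cL Z>0$, which contradicts Lemma~\ref{lem:touch}.

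For $\rho=2H/\pi$, condition~\eqref{eq:rho} holds and the initial inequality reads $d\geq0$.
\end{proof}

\section{Non-collapsing and curvature estimate}\label{sec:noncollapsing}

We now turn the distance comparison into a statement about discs.

\begin{Lemma}\label{lem:disc}
Fix a time $t$ and $\rho>0$, and suppose that $d\geq\vp_\rho(\psi)$ for all inner chords.
Let $r_0:=(k^2+2/\rho^2)^{-1/2}$.
Then, for every $p\in\Do$, we have $\kappa(p)\leq1/r_0$, and the open disc of radius $r_0$ around $X(p)-r_0\nnu(p)$ lies in $\Omega_t$.
\end{Lemma}

\begin{proof}
If $\kappa(p)>0$, the ends of a short arc of length $l$ around $p$ form an inner chord, and
$$d=l-\frac{\kappa(p)^2}{24}l^3+o(l^3)\,,\qquad
\vp_\rho(\psi)=l-\frac1{24}\Big(k^2+\frac2{\rho^2}\Big)l^3+o(l^3)\,.$$
This proves the curvature bound.

Let $r>0$ be the supremum of the radii of the open discs in $\Omega_t$ that are tangent at $X(p)$, and suppose that $r<r_0$.
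Since $\kappa(p)<1/r$, slightly larger discs do not meet the curve near $p$.
So the circle of radius $r$ touches $\St$ at a second point $X(q)$.
The chord $(p,q)$ is clean, and $d=2r\sin\alpha$ for some $\alpha\in(0,\pi/2]$.
The domain $U$ contains one of the two parts into which the chord cuts the disc.
This part is convex, so its perimeter does not exceed that of $U$.
Hence $l\geq2r\alpha$.

Regard $\psi$ as a function of the arc length; it increases on $[0,l]$.
Set $f(\beta):=\vp_\rho(\psi(2r\beta))$ for $\beta\in[0,\alpha]$, so that $d\geq f(\alpha)$.
With $m:=kr$, the assumption $r<r_0$ means that $r^2/\rho^2<(1-m^2)/2$.
For $\beta\in(0,\alpha)$,
$$\frac{\cos(m\beta)}{\cos\beta}=\exp\!\left(\int_{m\beta}^\beta\tan\sigma\,d\sigma\right)\geq1+\frac{1-m^2}2\beta^2>1+\frac{r^2\beta^2}{\rho^2}\,.$$
Using $\psi(2r\beta)\leq2r\beta$, we obtain
$$f'(\beta)\geq\frac{2r\cos(m\beta)}{1+r^2\beta^2/\rho^2}>2r\cos\beta\,.$$
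Thus $f(\alpha)>2r\sin\alpha=d$, a contradiction.
\end{proof}

\begin{Thm}\label{thm:main}
Let $X:\Do\times[0,T)\to\R^2$ be an embedded solution.
Let $t\in(0,T)$ with $H(t)>0$, and define $r(t)$ by~\eqref{eq:main}.
Then, for every $p\in\Do$, the open disc of radius $r(t)$ around $X(p,t)-r(t)\nnu(p,t)$ lies in $\Omega_t$, and
$$\kappa(p,t)\leq\sqrt{k(t)^2+\frac{\pi^2}{2H(t)^2}}\,.$$
\end{Thm}

\begin{proof}
By Theorems~\ref{thm:unbounded} and~\ref{thm:bounded}, Lemma~\ref{lem:disc} applies with $\rho=2H(t)/\pi$.
\end{proof}

In particular, an embedded solution cannot stay densely coiled.

\begin{Cor}
In the situation of Theorem~\ref{thm:main}, the part of $\St$ in any disc of radius $R$ has length at most $2\pi(R+r(t))^2/r(t)$.
\end{Cor}

\begin{proof}
For $0<\sigma<r=r(t)$, the point $X(p)$ is the unique nearest point of $\St$ to $X(p)-\sigma\nnu(p)$.
So $(s,\sigma)\mapsto X-\sigma\nnu$ is injective, and its Jacobian is $1-\sigma\kappa\geq1-\sigma/r$.
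A part of $\St$ of length $\ell$ in a disc of radius $R$ thus gives a set of area at least $\ell r/2$ in the concentric disc of radius $R+r$.
\end{proof}

\begin{Rem}
We do not claim that the constant in~\eqref{eq:main} is optimal, but the linear dependence of $r$ on $H$ is, for every $h$.
Let $\Si_0$ be an ellipse of width $\vare$ and very large area.
The solution stays convex by Lemma~\ref{lem:evo}, and its area decreases at most at the rate $2\pi$.
So $k$ stays as small as we like up to a given time $t$.
The curvature stays bounded by~\eqref{eq:kappaQ} below, so the solution exists up to that time.
Comparison with moving lines shows that $\Omega_t$ lies in a strip of width $2H(t)+\vare$.
\end{Rem}

\section{Convexity of ancient solutions}\label{sec:ancient}

\begin{Thm}\label{thm:ancient}
Let $X:\Do\times(-\infty,T)\to\R^2$ be an embedded solution whose global term satisfies~\eqref{eq:nonint}.
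\begin{enumerate}[(i)]
\item If $\Omega_t$ is bounded, then every $\St$ is a round circle.
\item If $\Omega_t$ is unbounded, then $\R^2\setminus\Omega_t$ is convex for every $t$.
\end{enumerate}
\end{Thm}

\begin{proof}
Fix $t<T$.
We apply Theorem~\ref{thm:main} with an initial time $t_0<t$ and let $t_0\to-\infty$.
In case~(i), $\Omega_t$ contains discs whose radii tend to $L_t/(2\pi)$, so equality holds in the isoperimetric inequality.
In case~(ii), $\Omega_t$ contains the open half-plane $\{x:\langle x-X(p,t),\nnu(p,t)\rangle<0\}$ for every $p$.
The closed set $\R^2\setminus\Omega_t$ therefore has interior points and a supporting line at each boundary point.
Hence it is convex.
\end{proof}

\begin{Rem}
For constant $h>0$, the theorem applies to every embedded ancient solution.
So there are no analogues of the trombones or spirals of CSF, however small $h$ is.
Case~(ii) includes lines, shrinking circles and the V-shaped fronts of~\cite{NT}; we do not list all convex solutions here.
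The result is special to curves: Delaunay's unduloids are non-convex, properly embedded, stationary solutions of mean curvature flow with constant forcing in $\R^3$.
\end{Rem}

We now show that~\eqref{eq:nonint} cannot be weakened for any global term.
The initial curves below are time slices of the periodic hairclip solution of CSF~\cite{NIW}, and the gradient estimate is of the type used in~\cite{CM}.

\begin{Coex}\label{ex:nonconvex}
Let $h:(-\infty,T)\to[0,\infty)$ be smooth and violate~\eqref{eq:nonint}.
After a shift of time, $T>0$ and $\int_{-\infty}^0h\,dt\leq1/2$.
We construct an embedded solution on $(-\infty,T)$ whose curvature takes both signs at every $t\leq0$.

The graph $y=u(x,t)$, with $\Omega_t$ above it, is an embedded solution if
\begin{align}\label{eq:graph}
u_t=\frac{u_{xx}}{1+u_x^2}-h\sqrt{1+u_x^2}\,.
\end{align}
Its tangent angle is $\vartheta=\arctan u_x$.
For $n\in\mathbb N$ and $b\in[0,1)$, we start at $t=-n$ from an even, $2\pi$-periodic function with $\sin\vartheta=b\sin x$.
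The maximum principle bounds $|u_x|$, so the solution exists on $[-n,T)$.
It depends continuously on $b$ and stays even and periodic.
In particular, $\vartheta=0$ at $x=0$ and $x=\pi$, and $\vartheta\geq0$ in between.

We first bound the curvature at these two points for $t\leq0$.
The function $\Lambda(t):=(1-\int_{-n}^th\,dt')^{-1}$ takes values in $[1,2]$ and satisfies $\Lambda'=h\Lambda^2$.
On the arc $0\leq x\leq\pi$, let $w_1:=x-\vartheta$ and $w_2:=\Lambda\cdot(\pi-x)-\vartheta$.
Both are nonnegative at $t=-n$ and at the ends of the arc.
By Lemma~\ref{lem:evo} and~\eqref{eq:ambient},
$$(\pa_t-\pa_s^2)w_1=h\sin\vartheta\geq0\,,\qquad
(\pa_t-\pa_s^2)w_2=h\Lambda^2(\pi-x)-h\Lambda\sin\vartheta\geq h\Lambda w_2\,.$$
So $w_1,w_2\geq0$, which gives $0\leq u_{xx}(0,t)\leq1$ and $-2\leq u_{xx}(\pi,t)\leq0$.
The oscillation $\omega(t):=u(\pi,t)-u(0,t)$ of $u$ thus satisfies
\begin{align}\label{eq:osc}
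-3\leq\frac{d\omega}{dt}\leq0\qquad\text{ on }[-n,0]\,.
\end{align}
For $b=0$, we have $\omega\equiv0$.
For $b\to1$, we have $\omega(-n)\to\infty$, and so $\omega(0)\to\infty$.
Hence we can choose $b=b_n$ with $\omega(0)=1$.
We call this solution $u_n$ and add a constant so that $u_n(0,0)=0$.
By~\eqref{eq:graph}, $|u_n(0,t)|\leq|t|+1/2$ for $t\leq0$.
With~\eqref{eq:osc}, we obtain
\begin{align}\label{eq:height}
|u_n|\leq2+4|t|\qquad\text{ on }\R\times[-n,0]\,.
\end{align}

Next, we bound the gradient independently of $n$.
The function $v:=\cos\vartheta>0$ satisfies $(\pa_t-\pa_s^2)v=\kappa^2v\geq0$.
Fix $t_0\in[-n,-1]$ and let $M:=2+4|t_0|$.
For $\sigma:=t-t_0\in(0,1]$, set $Y:=M+1-y$ and $f:=\exp(-Y^2/\sigma)$.
On the curve, $1\leq Y\leq2M+1$ by~\eqref{eq:height}, and so
$$f\leq\frac1e\,,\qquad f_t=\frac{Y^2}{\sigma^2}f\,,\qquad f_y>0\,,\qquad f_{yy}\geq\frac{2Y^2}{\sigma^2}f\,.$$
We have $v>f$ for small $\sigma$.
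At a first point with $v=f$, \eqref{eq:ambient} would give
$$(\pa_t-\pa_s^2)f=f_t-hvf_y-(1-v^2)f_{yy}\leq\big(1-2(1-e^{-2})\big)\frac{Y^2}{\sigma^2}f<0\,,$$
which contradicts $(\pa_t-\pa_s^2)(v-f)\leq0$ at that point.
Therefore $v\geq\exp(-(2M+1)^2)$ at time $t_0+1$, and by the maximum principle at all later times.

For $t\geq0$, the height of $u_n$ is bounded by comparison with horizontal lines.
So $u_n$ and $\pa_xu_n$ are bounded on compact time intervals, uniformly for large $n$.
By interior estimates for uniformly parabolic quasilinear equations, a subsequence converges locally smoothly to a periodic solution $u$ of~\eqref{eq:graph} on $\R\times(-\infty,T)$.
By~\eqref{eq:osc}, its oscillation is at least $1$ for $t\leq0$.
At these times $u$ is periodic and not constant, so its curvature takes both signs.
\end{Coex}

Theorem~\ref{thm:ancient} and Counterexample~\ref{ex:nonconvex} together give the following.

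\begin{Cor}\label{cor:iff}
Let $h:(-\infty,T)\to[0,\infty)$ be smooth.
Every embedded solution on $(-\infty,T)$ with global term $h$ consists of convex curves if and only if $h$ satisfies~\eqref{eq:nonint}.
\end{Cor}

\section{Longtime behaviour}\label{sec:longtime}

If $\Omega_t$ is unbounded and $H(t)\to\infty$, Theorem~\ref{thm:main} shows that the positive part of the curvature tends to zero uniformly.
For bounded domains, we use the second growth rate in~\eqref{eq:rho}.
The next theorem holds for all $h\geq0$.
In special cases, smooth convergence is known; see~\cite{AB} for $h\equiv0$, and~\cite{Dittberner,Miura} for immortal solutions of the APCSF and related flows.

\begin{Thm}\label{thm:round}
Let $X:\Sp\!\times[0,T)\to\R^2$, $T\in(0,\infty]$, be an embedded solution with $\Omega_t$ bounded.
Then there is a constant $C=C(\Si_0)$ such that, for all $t\in[0,T)$,
\begin{align}\label{eq:round}
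\left(\frac{\max\kappa}k-1\right)+\int_{\St}|\kappa-k|\,ds\leq C\exp\!\left(-\int_0^t(2k^2+kh)\,dt'\right)\,.
\end{align}
Moreover, one of the following holds.
\begin{enumerate}[(i)]
\item Up to translations, the rescaled curves $k(t)\St$ converge in $C^1$ to the unit circle as $t\to T$.
\item $T$ and $\int_0^Th\,dt$ are finite, $L_t$ stays between two positive constants, and every point of every $\St$ is touched by a disc in $\Omega_t$ of a fixed radius.
In particular, $\kappa$ is bounded from above on $\Sp\!\times[0,T)$.
\end{enumerate}
\end{Thm}

\begin{proof}
As in~\cite{AB}, there is $\rho_0>0$ with $d\geq\vp_{\rho_0}(\psi)$ on $\Si_0$.
Indeed, $d/\psi\geq\max\{c_1,1-C_1\psi^2\}$ for some $c_1,C_1>0$, since $\Si_0$ is smooth and embedded.
On the other hand, $\vp_\rho(\psi)/\psi=\arctan(y)/y$ with $y=\psi/(2\rho)$.
This is at most $c_1$ for $y$ above some $y_0$, and at most $1-c_2y^2$ for $y\leq y_0$, where $c_2>0$.
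So any small $\rho_0$ will do.

We apply Theorem~\ref{thm:bounded} with
$$\rho(t):=\rho_0\exp\!\left(\frac32\int_0^tkh\,dt'\right)\geq\rho_0$$
and set $Q:=k\rho$.
Lemma~\ref{lem:disc} gives touching discs of radius $(k^2+2/\rho^2)^{-1/2}$, and
\begin{align}\label{eq:kappaQ}
\kappa\leq\sqrt{k^2+\frac2{\rho^2}}\leq k\left(1+\frac1{Q^2}\right)\,.
\end{align}
Since $k$ is the mean value of $\kappa$,
\begin{align}\label{eq:L1}
\int_{\St}|\kappa-k|\,ds=2\int_{\St}\max\{\kappa-k,0\}\,ds\leq\frac{4\pi}{Q^2}\,.
\end{align}
By~\eqref{eq:dtL},
\begin{align}\label{eq:dtQ}
\frac d{dt}\log k\geq k^2-kh
\qquad\text{ and hence }\qquad
\frac d{dt}\log Q\geq k^2+\frac{kh}2\,.
\end{align}
This proves~\eqref{eq:round} and shows that $Q$ is increasing.

Suppose that $Q\to\infty$ as $t\to T$.
Parametrise $k\St$ by arc length $s\in[0,2\pi]$, starting at a point where $\vartheta=0$.
By~\eqref{eq:L1}, $|\vartheta(s)-s|\leq4\pi/Q^2$, and~(i) follows.

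Suppose that $Q$ is bounded.
Then $k\leq Q/\rho_0$ is bounded, so the radius of the touching discs is bounded from below.
By~\eqref{eq:dtQ}, $k^2$ and $kh$ are integrable on $[0,T)$, and so $k$ is also bounded away from zero.
Hence $T$ and $\int_0^Th\,dt$ are finite, and~(ii) holds.
\end{proof}

Thus every embedded solution with bounded $\Omega_t$ becomes round if it is immortal, if it shrinks to a point, or if its curvature is unbounded from above.
For the APCSF and the LPCF, the length is bounded from below.
By~\eqref{eq:kappaQ}, the curvature of these flows can then only blow up towards $-\infty$ while the curves are embedded, whatever the initial curve is.

\end{document}
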